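\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{automata}

\newcommand\calT{\mathcal{T}}
\newcommand\calD{\mathcal{D}}
\newcommand\vv{\mathbf{v}}
\newcommand\LTP{\textbf{LTP}}
\newcommand\ATP{\textbf{ATP}}
\newcommand\STP{\textbf{STP}}
\newcommand\HTP{\textbf{HTP}}

\title{Approximate Determinisation of Finite Transducers: A Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximate Determinisation: A Short Proof}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Transducers}
\keywords{Finite state transducers, Edit distance, Determinisation, Twinning property}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
A rational function is \emph{approximately determinisable} if some input-deterministic
transducer computes it up to a bounded number of edits. Filiot, Jecker, Madnani and Sunny
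proved that this property is decidable for the Hamming distance and for the Levenshtein
family of distances. We give a short, self-contained proof of their theorem and of the
characterisations behind it. It rests on one pigeonhole lemma about loops and on one subset
construction, which serves all the distances. The proof also yields a polynomial-time
decision procedure for the Levenshtein family, for which theirs is doubly exponential.
\end{abstract}

\section{Introduction}

A finite transducer is an automaton that writes a word on each transition. The word functions
computed in this way are the \emph{rational functions}, and those computed by
input-deterministic transducers are the \emph{sequential functions}~\cite{Berstel}.
A sequential function can be evaluated on a stream with constant memory.

\subparagraph*{Determinisation}
Some rational functions are not sequential. For $k\geq1$, let
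$f_{\sf alt}(c^ka)=(ab)^k$ and $f_{\sf alt}(c^kb)=(ba)^k$. The first output letter depends on
the last input letter, which the following transducer guesses.
\begin{center}
\begin{tikzpicture}[>=stealth,shorten >=1pt,scale=0.85,every node/.style={scale=0.85}]
  \node[state,initial,initial text=] (p) at (0,0) {$p$};
  \node[state] (a) at (3,0.7) {$q_a$};
  \node[state] (b) at (3,-0.7) {$q_b$};
  \node[state,accepting] (r) at (6,0) {$r$};
  \path[->] (p) edge node[above] {$c\mid ab$} (a)
            (p) edge node[below] {$c\mid ba$} (b)
            (a) edge[loop above] node {$c\mid ab$} (a)
            (b) edge[loop below] node {$c\mid ba$} (b)
            (a) edge node[above] {$a\mid\epsilon$} (r)
            (b) edge node[below] {$b\mid\epsilon$} (r);
\end{tikzpicture}
\end{center}
Choffrut characterised the transducers of sequential functions by the \emph{twinning
property}~\cite{Choffrut}, which can be tested in \textsc{PTime} on the square of the
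transducer~\cite{BCPS}.

\subparagraph*{Approximate determinisation}
The sequential function that maps both $c^ka$ and $c^kb$ to $(ab)^k$ differs from
$f_{\sf alt}$ by at most one deletion and one insertion. The \emph{approximate determinisation
problem} asks whether a given rational function admits such a sequential approximation.
Filiot, Jecker, Madnani and Sunny~\cite{FJMS} introduced the problem and proved it decidable,
using three variants of the twinning property: approximate (\ATP), Hamming (\HTP) and strongly
connected (\STP). They showed that an approximation exists for the Levenshtein family iff
\ATP{} and \STP{} hold, and for the Hamming distance iff \HTP{} and \STP{} hold. Their
procedure is polynomial for the Hamming distance. For the Levenshtein family it is doubly
exponential, which they conjectured to be suboptimal.

For necessity, they prove that the three properties transfer between any two transducers at
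finite distance. For sufficiency, they make the transducer unambiguous, split it into chains of
strongly connected components (SCCs), determinise each component, approximate each chain, and
approximate the union. The last two steps use different constructions for the two kinds of
distance. The Levenshtein case also relies on the characterisation of rational relations of
bounded diameter~\cite{AMSdist} and on the decidability of conjugacy of rational
relations~\cite{AMSconj}.

\subparagraph*{Contributions}
We reprove the theorem without these intermediate results and without citing any theorem on
transducers or on combinatorics on words. Our main notion is the \emph{shift} of a pair of
states: a single offset at which the two outputs agree, for all synchronised loops on that pair.
\begin{itemize}
\item A pigeonhole argument shows that bounded distance forces shifts to exist
(\Cref{lem:shift}). Applying it to two products of transducers gives all the necessary
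conditions (\Cref{prop:necessary}).
\item One subset construction, performed directly on the given transducer, gives sufficiency
for all the distances (\Cref{prop:sufficient}).
\item Inserting a loop shows that a shift can be chosen of polynomial magnitude. The conditions
then reduce to graph reachability, so the problem is in \textsc{PTime} (\Cref{lem:decide}).
To our knowledge this bound is new for the Levenshtein family.
\end{itemize}
\Cref{sec:conj}, which is not needed for decidability, proves that our conditions are
equivalent to those of~\cite{FJMS}. Their characterisations are thus recovered as well.

\subparagraph*{Other related works}
Besides \HTP{} and \STP{}, we take three ideas from~\cite{FJMS}: copying the output of a run of
highest priority, cutting all pending outputs at a common length, and finding an unedited copy
of a repeated factor. A shift is essentially the signed length of a \emph{common witness} in the
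sense of Aiswarya, Manuel and Sunny, and \Cref{lem:shift} could be deduced from their
results~\cite{AMSdist,AMSconj}. What we add is a direct proof and the polynomial bound. Our
concatenation of counterexamples resembles an argument for the bounded repair of regular
languages~\cite{BPR}. The Hamming parts of \Cref{lem:bounds,lem:decide} follow known
lines~\cite{AMSdist,FJMS,DHJV}; in particular, Dartois, H\'eam, Jecker and Vescovo~\cite{DHJV}
show that finiteness of the Hamming distance between two given transducers with equal domains
is NL-complete. The retagging in our construction adapts the breakpoints of Miyano and
Hayashi~\cite{MH}, and Jecker and Filiot~\cite{JF} already restart a determinisation when an SCC
is left.

\section{Preliminaries}

\subparagraph*{Words}
Positions in a word $x$ are numbered from $1$. We write $x[i]$ for the $i$th letter of $x$, and
$x[J]$ for the factor formed by the positions of $x$ in an interval $J$. For $s\in\mathbb{Z}$,
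an \emph{$s$-mismatch} of a pair $(x,y)$ is a position $i$ such that $x[i]$ and $y[i+s]$ both
exist and differ. A \emph{mismatch} is a $0$-mismatch.

\subparagraph*{Transducers}
As in~\cite{FJMS}, a \emph{transducer} from $A^*$ to $B^*$ is a tuple
$\calT=(Q,I,\Delta,F,\lambda)$, with finitely many states $Q$, initial and final states
$I,F\subseteq Q$, finitely many transitions $\Delta\subseteq Q\times A\times B^*\times Q$, and
final outputs $\lambda:F\to B^*$. We write $p\xrightarrow{u\mid x}q$ for a run with input $u$
and output $x$. The output of a run never includes $\lambda$. The run is \emph{initial} if
$p\in I$, and \emph{internal} if $p$ and $q$, and hence all its states, lie in one SCC. An
initial run with $q\in F$ is \emph{accepting} and gives $u$ the image $x\lambda(q)$. The
transducer is \emph{functional} if each $u$ has at most one image, denoted $\calT(u)$. It is
\emph{sequential} if it has one initial state and at most one transition per state and input
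letter. It is \emph{trim} if every state lies on an accepting run. Trimming takes polynomial
time, and we ignore the trivial case of an empty domain.

\subparagraph*{Distances between words and word functions}
An edit distance is the least number of allowed operations turning one word into another, or
$\infty$ if this is impossible. The Hamming distance $d_h$ allows substitutions. The
\emph{Levenshtein family} consists of $d_{lcs}$ (insertions and deletions), $d_l$ (also
substitutions) and $d_{dl}$ (also swaps of adjacent letters). For functions with the same domain
we let $d(f,g)=\sup_u d(f(u),g(u))$; otherwise $d(f,g)=\infty$.

Since $d_{dl}\leq d_l\leq d_{lcs}\leq 2d_{dl}$, it suffices to treat $d\in\{d_l,d_h\}$. Both are
\emph{subadditive}: $d(xx',yy')\leq d(x,y)+d(x',y')$. To compare unfinished outputs, let
$\bar d_l=d_l$, and let $\bar d_h$ be the Hamming distance after padding the shorter word on the
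right with blanks. In both cases $\bar d$ is a metric, $d_l\leq\bar d\leq d$, and
$\bar d(x,xz)=|z|$. Moreover, if $J$ is an interval of positions of both $x$ and $y$, then
\begin{equation}\label{eq:window}
  d(x[J],y[J])\leq 2\,\bar d(x,y).
\end{equation}
This is clear for $d_h$. For $d_l$, one edit of a word $w$ changes $w[J]$ by at most two edits.

\subparagraph*{Products}
The \emph{product} $\calT_1\times\calT_2$ is the graph whose vertices are the pairs of states
reached by initial runs of $\calT_1$ and $\calT_2$ on a common input. Its edges are the pairs of
transitions on a common letter, labelled by their two outputs. A path is thus a pair of runs on
one input, labelled by their outputs $(x,y)$. It is \emph{initial} if both runs are,
\emph{balanced} if $|x|=|y|$, and \emph{productive} if $xy\neq\epsilon$. Its $s$-mismatches are
those of $(x,y)$. A \emph{loop} at a vertex $\vv$ is any path from $\vv$ to $\vv$, simple or
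not. We write $\calT^2$ for $\calT\times\calT$.

Let $N$ be the number of vertices, let $M\geq1$ bound the lengths of the words on the edges, and
let $L=NM$. Unless stated otherwise, these constants refer to $\calT^2$. Every path has a
\emph{decomposition} into at most $N$ loops and at most $N-1$ single edges: take the loop up to
the last visit of the first vertex, then one edge, and repeat. Hence, if all loops are balanced,
\begin{equation}\label{eq:lag}
  \big||x|-|y|\big|\leq L\quad\text{for the label $(x,y)$ of every path.}
\end{equation}

\section{Twinning Properties}

This section defines the three properties that we use, relates them to bounded distance, and
shows how to decide them. Throughout, $\calT$ is a trim transducer.

\begin{definition}[Shift]
An integer $s$ is a \emph{shift} of a vertex $\vv$ of a product if every loop at $\vv$ is
balanced and has no $s$-mismatch.
\end{definition}

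\begin{definition}[Twinning properties]\label{def:tp}
The transducer $\calT$ satisfies
\begin{itemize}
\item the \emph{Levenshtein twinning property} (\LTP) if every vertex of $\calT^2$ has a shift;
\item the \emph{Hamming twinning property} (\HTP) if, for every initial path of $\calT^2$ with
label $(x,y)$, the integer $|x|-|y|$ is a shift of its last vertex;
\item the \emph{strongly connected twinning property} (\STP) if, for all internal runs
$p\xrightarrow{u\mid x_1}q_1$ and $p\xrightarrow{u\mid x_2}q_2$ and every productive loop at
$(q_1,q_2)$, the loop is balanced and $(x_1,x_2)$ has no mismatch.
\end{itemize}
\end{definition}

Note that \HTP{} implies \LTP{}, which implies~\eqref{eq:lag} for $\calT^2$.

\begin{example}
For the transducer of $f_{\sf alt}$, the shifts of $(q_a,q_b)$ are the odd integers, while all
initial paths are balanced. It satisfies \LTP{} and \STP{}, but not \HTP{}. Merging $r$ with $p$
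iterates the function, and \STP{} then fails as well.
\end{example}

\begin{lemma}\label{lem:shift}
If $d_l$ is bounded on the labels of the initial paths of a product, then every vertex of this
product has a shift.
\end{lemma}

\begin{proof}
Fix a vertex $\vv$ and an initial path to it. Erasing the label of this path costs a fixed
number of edits, so some $C\in\mathbb{N}$ bounds $d_l$ on the labels of all loops at $\vv$.
These loops can be iterated, so they are balanced.

Suppose that for each $s\in[-C,C]$ some loop at $\vv$ has an $s$-mismatch. Concatenate these
loops into one, with label $(x,y)$. As the pieces are balanced, $(x,y)$ has an $s$-mismatch for
every $s\in[-C,C]$. Now turn $x^{C+1}$ into $y^{C+1}$ by at most $C$ edits. Some copy of $x$ is
not edited, and the edits move it by some $s\in[-C,C]$. Comparing it with the corresponding copy
of $y$ shows that $(x,y)$ has no $s$-mismatch, a contradiction.
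\end{proof}

Conversely, the twinning properties keep the outputs of runs close to each other.

\begin{lemma}\label{lem:bounds}
Assume \LTP{} if $d=d_l$, and \HTP{} if $d=d_h$.
\begin{enumerate}
\item Some constant $K$ bounds $\bar d$ on the labels of the initial paths of $\calT^2$.
\item If \STP{} also holds, then the outputs $x_1,x_2$ of two internal runs from the same state
on the same input agree at every position $i\leq\min(|x_1|,|x_2|)-L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Decompose an initial path with label $(x,y)$. For $d_l$, fix one shift for each vertex. The
two outputs of a loop with shift $s$ are at distance at most $2|s|$, and those of an edge at
distance at most $M$, so subadditivity gives a bound.

For $d_h$, by \HTP{} there is no mismatch at a position where the letters of $x$ and $y$ come
from the same loop of the decomposition. This leaves at most $L$ positions of $x$ for the single
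edges and, by~\eqref{eq:lag}, at most $L$ for each loop. Adding the length difference gives
$\bar d_h(x,y)\leq(N+2)L$.

(2) The two runs form a path of $\calT^2$, since $\calT$ is trim. Cut it at the first vertex
where both outputs have length at least $i$. One of them then has length less than $i+M$, so the
rest of the path adds more than $L-M=(N-1)M$ letters to it. The decomposition of the rest
therefore contains a productive loop. By \STP{}, the part of the path before this loop has no
mismatch, so $x_1[i]=x_2[i]$.
\end{proof}

\begin{lemma}\label{lem:decide}
The conditions ``\LTP{} and \STP{}'' and ``\HTP{} and \STP{}'' are decidable in \textsc{PTime}.
\end{lemma}

\begin{proof}
Both conditions require all loops of $\calT^2$ to be balanced. We test this by searching for a
negative cycle under the weights $|x|-|y|$, and under their opposites. From now on we may
assume~\eqref{eq:lag}.

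\subparagraph*{Shifts are small}
We claim that a vertex $\vv$ with a shift has one with $|s|\leq(N+2)L$. If no loop at $\vv$ is
productive, then $0$ is a shift. Otherwise, joining shortest paths gives a productive loop
$\gamma$ of at most $N^2$ edges through all the vertices of the SCC of $\vv$. Its two outputs
have the same length $m$, with $0<m\leq NL$.

Let $s\geq2L$, and suppose that a loop at $\vv$ with label $(x,y)$ has $x[i]\neq y[i+s]$. Just
after the edge that writes $x[i]$, the second output has length less than $i+M+L\leq i+s$, so
$y[i+s]$ is not yet written. Insert a rotation of $\gamma$ at this point. The first letter stays
in place and the second moves by $m$, which gives an $(s+m)$-mismatch. Thus, if $s\geq 2L$ and
$s+m$ is a shift, so is $s$. Negative shifts are symmetric. A shift of least absolute value
therefore has $|s|<2L+m$, which proves the claim.

\subparagraph*{Finding a mismatch}
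Given $\vv,\vv'$ and $|s|\leq(N+2)L$, we test whether some path from $\vv$ to $\vv'$ has an
$s$-mismatch. Guess the path edge by edge, marking one letter in each output. Let $c_j$ be the
position of the mark in the $j$th output once it is placed, and the current length of that
output until then. Store only the current vertex, the marked letters and the counter $c_2-c_1$.
Accept at $\vv'$ if two different letters are marked and the counter is $s$. The counter lies in
$[-L,L]$ before the edge carrying the first mark, and is monotone after that edge. In an
accepting computation, its absolute value is thus at most $L+M+|s|$. So the test is a
reachability query in a graph of polynomial size.

\subparagraph*{Deciding the properties}
Taking $\vv'=\vv$ tests whether $s$ is a shift of $\vv$. For \LTP{}, try all $|s|\leq(N+2)L$ at
each vertex. For \HTP{}, compute the pairs (last vertex, $|x|-|y|$) of the initial paths, by
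reachability with the second component in $[-L,L]$, and test each pair. For \STP{}, consider all
states $p,q_1,q_2$ of one SCC of $\calT$ such that $(q_1,q_2)$ is a vertex whose SCC in
$\calT^2$ contains a productive edge. Check that no path from $(p,p)$ to $(q_1,q_2)$ has a
mismatch.
\end{proof}

\section{Approximate determinisation of rational functions}

\begin{definition}[Approximate determinisation~\cite{FJMS}]
A functional transducer $\calT$ is \emph{approximately determinisable} w.r.t.\ $d$ if
$d(\calT,\calD)<\infty$ for some sequential transducer $\calD$.
\end{definition}

\begin{theorem}\label{thm:main}
For each of $d_l$, $d_{lcs}$, $d_{dl}$ and $d_h$, it is decidable in \textsc{PTime} whether a
functional transducer is approximately determinisable. For a trim transducer, this is the case
\begin{itemize}
\item w.r.t.\ $d_l$, $d_{lcs}$ or $d_{dl}$ if and only if \LTP{} and \STP{} hold;
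\item w.r.t.\ $d_h$ if and only if \HTP{} and \STP{} hold.
\end{itemize}
When a sequential approximation exists, one can be constructed.
\end{theorem}

The theorem follows from \Cref{lem:decide} and the two propositions below. We fix a trim
functional transducer $\calT=(Q,I,\Delta,F,\lambda)$ and $d\in\{d_l,d_h\}$.

\subsection{The properties are necessary}

\begin{proposition}\label{prop:necessary}
If $\calD$ is sequential and $d(\calT,\calD)<\infty$, then $\calT$ satisfies \LTP{} and \STP{}.
If $d=d_h$, it also satisfies \HTP{}.
\end{proposition}

\begin{proof}
An initial run of $\calT$ on $u$, with output $x$, extends to an accepting run on some $uu'$
with $|u'|<|Q|$. So $\calD$ has an initial run on $u$, with some output $z$. The words
$\calT(uu')$ and $\calD(uu')$ extend $x$ and $z$ by boundedly many letters, so $\bar d(x,z)$ is
bounded independently of the run. Thus $\bar d$ is bounded on the initial paths of
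$\calT\times\calD$. Since $z$ depends only on $u$, the triangle inequality bounds $\bar d$ on the
initial paths of $\calT^2$ too. As $d_l\leq\bar d$, \Cref{lem:shift} gives a shift to every
vertex of both products. In particular, \LTP{} holds.

\subparagraph*{For \HTP{}}
Suppose that an initial path of $\calT^2$ with label $(x_1,x_2)$ is followed by a loop whose
label $(y_1,y_2)$ has an $(|x_1|-|x_2|)$-mismatch. The loop is balanced, so
$(x_1y_1^k,x_2y_2^k)$ has at least $k$ mismatches, for every $k$. This is impossible when
$d=d_h$.

\subparagraph*{For \STP{}}
Suppose that \STP{} fails. All loops are balanced, so there are internal runs
\[
  p\xrightarrow{u\mid x_j}q_j\xrightarrow{v\mid y_j}q_j\qquad(j=1,2)
\]
such that $|y_1|=|y_2|>0$ and $(x_1,x_2)$ has a mismatch. Going through the loop on $q_1$ gives a
run $p\xrightarrow{w\mid x_0}p$ with $x_0\neq\epsilon$. For every $k$, we obtain two internal
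runs from $p$ on $w^kuv^k$ whose outputs $X_j=x_0^kx_jy_j^k$ have a mismatch $i$ with
$k<i\leq|X_1|-k$.

Among the vertices of $\calT\times\calD$ of the form $(p,r)$, choose one from which the fewest
vertices are reachable, and let $s$ be a shift of it. Every internal run from $p$, paired with
the run of $\calD$ from $r$ on the same input, is a prefix of a loop at $(p,r)$. Indeed, $\calD$
can follow every run of $\calT$ by the first paragraph, so we can extend the path to some vertex
$(p,r')$. By minimality, $(p,r')$ reaches the same vertices as $(p,r)$, including $(p,r)$ itself.

Let $Z$ be the output of $\calD$ from $r$ on $w^kuv^k$. By the above, neither $(X_1,Z)$ nor
$(X_2,Z)$ has an $s$-mismatch. By~\eqref{eq:lag} for $\calT\times\calD$, we have
$|Z|\geq|X_1|-L'$ with $L'$ independent of $k$. For $k\geq|s|+L'$, the letter $Z[i+s]$ therefore
exists, and $X_1[i]=Z[i+s]=X_2[i]$, a contradiction.
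\end{proof}

\subsection{The properties are sufficient}

We simulate all the runs of $\calT$ and write $L$ letters behind the slowest one. With this
delay, runs that have stayed in one SCC since they separated agree on what to write, by
\Cref{lem:bounds}(2). We follow one such group of runs, identified by a tag, until it
disappears. The group changes only boundedly often, and each group causes a bounded error, by
\Cref{lem:bounds}(1).

\begin{proposition}\label{prop:sufficient}
Assume \STP{}, together with \LTP{} if $d=d_l$ and \HTP{} if $d=d_h$. Then one can construct a
sequential transducer $\calD$ with $d(\calT,\calD)<\infty$.
\end{proposition}

\begin{proof}
A state of $\calD$ is a set of \emph{tokens} $(q,w,t)$, made of a state $q\in Q$, a
\emph{buffer} $w\in B^*$ and a \emph{tag} $t\in\mathbb{N}\cup\{\infty\}$. The initial state is
$\{(q,\epsilon,\infty)\mid q\in I\}$. A \emph{step} of $\calD$, on a letter $a$, consists of
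three operations. All choices are resolved by a fixed order on tokens.
\begin{description}
\item[Advance.] Replace each token $(q,w,t)$ by the tokens $(q',wx,t')$ for all
$(q,a,x,q')\in\Delta$, where $t'=t$ if the transition is internal and $t'=\infty$ otherwise.
Reject if no token remains.
\item[Retag.] If all tags are $\infty$, give the tokens distinct tags $1,2,3,\ldots$
\item[Write.] If the shortest buffer has length $L+k$ with $k>0$, write the first $k$ letters of
the buffer of a token with least tag, and delete the first $k$ letters of every buffer.
\end{description}
A state is final if it contains a token $(q,w,t)$ with $q\in F$, and its final output is
$w\lambda(q)$ for one such token.

\subparagraph*{Invariant}
When $\calD$ has written $\ell$ letters, say that an initial run of $\calT$ \emph{yields}
$(q,w)$ if it ends in $q$ and its output is $xw$ with $|x|=\ell$. By induction on the operations,
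every initial run on the input read so far yields a pair, and these pairs are exactly the tokens
without their tags. Hence $\calD$ and $\calT$ have the same domain. Moreover
$|\calD(u)|=|\calT(u)|$ on this domain, and the final output of $\calD$ is a suffix of
$\calT(u)$.

\subparagraph*{Finitely many states}
By the invariant and~\eqref{eq:lag}, the lengths of the buffers differ by at most $L$. They are
thus at most $2L$ after Write, and at most $2L+M$ after Advance. So Retag uses at most $R$ tags,
where $R$ is the number of pairs $(q,w)$ with $|w|\leq2L+M$, and finitely many states are
reachable.

\subparagraph*{Boundedly many phases}
Fix an input $u$ in the domain and an accepting run $\pi$ of $\calT$ on $u$. The \emph{leading
tag} of a step is the least tag present at Write. It is always finite. A \emph{phase} is a
maximal sequence of consecutive steps with the same leading tag, in which only the first step may
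retag.

A retagging gives the token yielded by $\pi$ a finite tag, which survives as long as $\pi$ stays
in its SCC. So $\pi$ changes SCC between any two retaggings, and there are at most $|Q|$
retaggings. Between retaggings no new finite tag appears, so the leading tag never decreases.
Hence there are at most $|Q|R$ phases.

\subparagraph*{Each phase copies one run}
Consider a phase with leading tag $t$, and let $J$ be the interval of positions that it writes.
The latest retagging gave $t$ to a single token. Fix an initial run $\rho$ that yielded this
token at that time. Until the next retagging, the tokens tagged $t$ are exactly those yielded by
the runs $\rho\rho'$ on the input read so far with $\rho'$ internal. Call these the
\emph{leading runs}.

When position $i$ is written, every leading run has an output of length at least $i+L$. By
\Cref{lem:bounds}(2), applied to their parts $\rho'$, these outputs all have the same $i$th
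letter, so this is the letter written. Now let $x$ be the output of a leading run at the last
step of the phase. The prefixes of this run were leading runs at the earlier steps of the phase.
Hence $\calD(u)[J]=x[J]$.

\subparagraph*{Finite distance}
Let $y$ be the output of $\pi$ up to the end of that phase. By the invariant, $J$ consists of
positions of $y$, so $\calT(u)[J]=y[J]$. The pair $(x,y)$ labels an initial path of $\calT^2$, so
\eqref{eq:window} and \Cref{lem:bounds}(1) give
\[
  d\big(\calD(u)[J],\calT(u)[J]\big)=d(x[J],y[J])\leq2K.
\]
The final output causes no error. Summing over the phases, subadditivity gives
$d(\calD(u),\calT(u))\leq2K|Q|R$.
\end{proof}

This completes the proof of \Cref{thm:main}.

\section{Shifts and conjugacy}\label{sec:conj}

We now check that \Cref{thm:main} also gives the characterisations in the form stated
in~\cite{FJMS}. There, the properties concern a path of $\calT^2$ with label $(x_1,x_2)$ followed
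by a loop with label $(y_1,y_2)$.

Their \HTP{} requires, for initial paths, that $|y_1|=|y_2|$ and that $x_1y_1$ and $x_2y_2$ agree
at the positions lying in both $y_1$ and $y_2$.\footnote{The interval displayed in their
definition also contains $\max(|x_1|,|x_2|)$, which is not such a position. We follow their
wording and their decision procedure, which exclude it.} This is \Cref{def:tp}. Their \STP{}
requires, for internal runs from a common state, that the loop preserve the \emph{delay}, that
is, the pair of outputs with their longest common prefix removed. The usual reformulation of this
condition~\cite{Berstel,BCPS} is that either $y_1=y_2=\epsilon$, or $|y_1|=|y_2|$ and no pair
$(x_1y_1^k,x_2y_2^k)$ has a mismatch. These pairs are again outputs of internal runs to the same
two states, so this too is \Cref{def:tp}.

Finally, \ATP{} requires the two outputs of every loop of $\calT^2$ to be \emph{conjugate}, that
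is, of the form $\alpha\beta$ and $\beta\alpha$. Its equivalence with \LTP{} is a form of the
common witness theorem of~\cite{AMSconj}. We include a short proof.

\begin{proposition}
A vertex $\vv$ of a product has a shift if and only if every loop at $\vv$ has conjugate outputs.
Hence \LTP{} and \ATP{} are equivalent.
\end{proposition}

\begin{proof}
($\rightarrow$) Let $s$ be a shift and let $(x,y)$ label a productive loop at $\vv$. The pair
$(x^k,y^k)$ has no $s$-mismatch, so $x$ is a factor of $y^k$ for large $k$. As $|x|=|y|$, the two
words are conjugate.

($\leftarrow$) All loops at $\vv$ are balanced. If none is productive, $0$ is a shift. Otherwise,
fix a productive one, with label $(x,y)=(\alpha\beta,\beta\alpha)$. Suppose first that
$xx'=x'x$ and $yy'=y'y$ for the label $(x',y')$ of every loop at $\vv$. Then $x'$ is a prefix of
$x^\omega$ and $y'$ is a prefix of $y^\omega=\beta x^\omega$, so $|\beta|$ is a shift.

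Otherwise, by symmetry, some loop at $\vv$ has a label $(x',y')$ with $xx'\neq x'x$. Then
$z=xx'x$ does not have period $|x|$, so it is not a factor of any power of $y$. Let $P=|xx'|$,
and suppose that $\vv$ has no shift. As in \Cref{lem:shift}, some loop at $\vv$ has a label
$(x'',y'')$ with an $s$-mismatch for every $s\in[-P,P]$. Take $k>|zx''z|$. The words
\[
  X=xx'\,x^k\,x'x\,x''\qquad\text{and}\qquad Y=yy'\,y^k\,y'y\,y''
\]
label a loop at $\vv$, so they are conjugate. Thus, for some $s$, we have $X[i]=Y[i+s]$ for all
$i$, with positions taken modulo $|X|$. Under this rotation, the displayed factor $y^k$ faces an
arc of the circular word $X$. The prefix $xx'x^kx'x$ of $X$ begins and ends with $z$, and the arc
contains neither of these two occurrences. So the arc lies within this prefix or within the arc
$zx''z$, and the latter is too short. The arc therefore starts in $[1,2P+1]$, while $y^k$ starts
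at $P+1$, so we may take $|s|\leq P$. But then $(x'',y'')$ has no $s$-mismatch, a contradiction.
\end{proof}

\section{Future works}

Approximate determinisation, like exact determinisation, is decidable in \textsc{PTime} for all
four distances. This bound concerns only the decision. We have not tried to optimise the size of
$\calD$ or its distance to $\calT$, and it would be interesting to know how small each can be
made. Our proof does not address the variant proposed in~\cite{FJMS}, in which the allowed
distance is part of the input.

\end{document}
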